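\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\dto}{\xrightarrow{D}}

\title{Linear spectral statistics of high-dimensional elliptical samples without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

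\begin{document}
\maketitle

\begin{abstract}
This paper determines the fluctuations of linear spectral statistics of sample covariance matrices from elliptical populations. We assume only that the dimension-to-sample ratio, the population spectrum and the law of the normalized radius have nonzero limits. No moment of the radius and no bound on the scatter matrix is required. The test function needs one square-integrable derivative and may grow logarithmically. The statistic splits into a Gaussian part, produced by the directions, and a sum of i.i.d.\ variables, produced by the radii. For smooth test functions the centering is explicit. As applications we obtain a central limit theorem for every multivariate $t$ population, a family of infinitely divisible limits, and a necessary and sufficient condition for the central limit theorem of Hu, Li, Liu and Zhou.

\medskip\noindent
\emph{MSC:} Primary 60B20; secondary 60F05, 62H10.\\
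\emph{Keywords:} Covariance matrix, elliptical distribution, heavy tails, linear spectral statistic, Wegner estimate.
\end{abstract}

\section{Introduction}

Many procedures in multivariate analysis are calibrated through the eigenvalues of
\[
B_n=\frac1n\sum_{j=1}^n\x_j\x_j^\top ,\qquad \x_j\in\mathbb R^p .
\]
The usual summary is a \emph{linear spectral statistic} (LSS) $\tr f(B_n)$. When $p$ and $n$ are comparable and $\x_j$ is a linear image of independent variables, Bai and Silverstein \cite{BS04} proved a \emph{central limit theorem} (CLT) for analytic $f$. Najim and Yao \cite{NY} reached $f\in C^3$, and Shcherbina \cite{Sh} reached $f\in H^{3/2+\epsilon}$ for identity covariance. Finitely many diverging population eigenvalues are treated in \cite{LHBS}.

An elliptical sample has the form
\begin{equation}\label{model}
\x_j=\xi_jA\bu_j ,
\end{equation}
where $A$ is a nonrandom $p\times p$ matrix, $\bu_j$ is uniform on the unit sphere, and the radius $\xi_j\ge0$ is independent of $\bu_j$. Hu, Li, Liu and Zhou \cite[Theorem 2.2]{HLLZ} proved a CLT in this model. They take $f$ analytic, $\Sigma=AA^\top$ bounded in norm, and
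\begin{equation}\label{mom}
E\xi_1^2=p,\qquad E\xi_1^4=p^2+\tau p+o(p),\qquad E\Big|\frac{\xi_1^2-p}{\sqrt p}\Big|^{2+\epsilon}=O(1).
\end{equation}
Scale mixtures and more dispersed radii were studied by Li and Yao \cite{LY} and by Zhang, Hu and Li \cite{ZHL}, for analytic $f$ and a bounded limiting spectrum. Yin and Zhou \cite{YZ} recently gave near-optimal sufficient conditions for a Gaussian limit under general dependence. These include a bounded covariance, moment bounds for quadratic forms, and confinement of the sample spectrum. Given the radii, $B_n$ resembles a separable covariance matrix, for which \cite{BLP,RHYC} prove CLTs with bounded factors and analytic $f$. For $\Sigma=I$ and deterministic weights with a finite fourth moment, Gu\'edon, Lytova, Pajor and Pastur \cite{GLPP} allow $f\in H^{2+\epsilon}$.

It is natural to ask whether a second-order theory exists whenever the first-order theory does. We show that it does. Under the assumptions that produce the limiting spectral distribution, and for $f$ of class $H^1$,
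\[
\tr f(B_n)=\text{constant}+\text{Gaussian}+\sum_{j=1}^n\phi_f(\xi_j^2/p)+\text{smaller terms},
\]
with an explicit function $\phi_f$. Classical limit theory for i.i.d.\ sums then gives the limit laws. In particular, the conclusion of \cite{HLLZ} holds if and only if $(np)^{-1/2}\sum_j(\xi_j^2-p)\dto N(0,\tau)$.

There are three difficulties. First, the spectrum may be unbounded, so no contour encloses it, and the radii cannot be truncated. We work with log-determinants and replace the observations one at a time by deterministic matrices. Second, $H^1$ test functions require a bound on the expected eigenvalue density at all scales, that is, a Wegner estimate. We prove one that tolerates outliers in both $\Sigma$ and the radii. Third, nothing is known about the law of the radius, so no Poincar\'e inequality is available for it. We use a weighted inequality for the Hilbert transform instead.

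Section \ref{s2} states the general results and Section \ref{s3} derives the limit laws. Proofs are in Section \ref{s4}, and three supporting lemmas are proved in the Appendix.

\section{Fluctuation theory for eigenvalues of $B_n$}\label{s2}

Put $w_j=\xi_j^2/p$ and $W=\operatorname{diag}(w_1,\dots,w_n)$, and let $\hat\nu_n=n^{-1}\sum_j\delta_{w_j}$.

\medskip\noindent\emph{Assumption} (a). $c_n=p/n\to c\in(0,\infty)$ as $n\to\infty$.

\medskip\noindent\emph{Assumption} (b). For each $n$ the observations are i.i.d.\ of the form \eqref{model}. The law $\nu_n$ of $w_1$ converges weakly to a probability measure $\nu\ne\delta_0$.

\medskip\noindent\emph{Assumption} (c). The spectral distribution $H_p$ of $\Sigma$ converges weakly to a probability measure $H\neq\delta_0$.

\begin{example}
Condition \eqref{mom} implies (b) with $\nu=\delta_1$. This covers the normal, Pearson type II and Kotz-type examples of \cite{HLLZ}.
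\end{example}

\begin{example}
For the multivariate $t$ law with any fixed $\upsilon>0$ degrees of freedom, $w_1$ is distributed as $(\chi_p^2/p)/(\chi^2_\upsilon/\upsilon)$ with independent chi-square variables. So (b) holds with $\nu$ the law of $\upsilon/\chi_\upsilon^2$. Likewise (b) holds for every fixed normal scale mixture other than the point mass at zero.
\end{example}

The limiting spectral distribution $F^{c,H,\nu}$ is described by the system
\begin{equation}\label{eq}
g=c\int\frac{t\,dH(t)}{te-z},\qquad e=\int\frac{w\,d\nu(w)}{1+wg},\qquad c\,(1+zm)=ge ,
\end{equation}
where $m(z)$ is its Stieltjes transform; see \cite{Zhang,EK}. For $z\in\CC^+$ there is a unique solution with $g\in\CC^+$. It continues analytically to $\CC\setminus[0,\infty)$, and $g_s=g(-s)$ and $e_s=e(-s)$ are positive for $s>0$. These facts are reproved in Section \ref{s44}. We write $F^{c,H}$ for $F^{c,H,\delta_1}$, the generalized Mar\v cenko--Pastur law.

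The class $\F$ of test functions consists of
\begin{equation}\label{class}
f(x)=\gamma\log(1+x)+h\Big(\frac1{1+x}\Big),\qquad \gamma\in\mathbb R,\quad h\in H^1[0,1].
\end{equation}
Let $\F_0$ be the subclass with $\gamma=0$, and $\F^k$ the subclass with $h\in C^k[0,1]$. On $\F_0$ we use the seminorm
\[
\|f\|^2=\int_0^1h'(\theta)^2d\theta=\int_0^\infty(1+x)^2f'(x)^2dx .
\]
Thus $\F_0$ contains every compactly supported $H^1$ function. If the spectrum stays in a compact interval with probability tending to one, any function that is $H^1$ near that interval can be replaced by a member of $\F_0$.

Let $\LL$ be the span of the constants and the functions $\ell_s(x)=\log(s+x)$, $s>0$. The difference $\ell_s-\ell_1$ has $h(\theta)=\log(1+(s-1)\theta)$, and its $s$-derivatives at $s=1$ give all monomials $\theta^j$, $j\ge1$. Hence $\LL\cap\F_0$ is dense in $H^1[0,1]$ and in each $C^k[0,1]$. Set
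\[
\alpha_{st}=c\int\frac{y^2\,dH(y)}{(ye_s+s)(ye_t+t)},\qquad
\beta_{st}=\int\frac{w^2\,d\nu(w)}{(1+wg_s)(1+wg_t)} .
\]
From \eqref{eq}, $g_s>\alpha_{ss}e_s$ and $e_s\ge\beta_{ss}g_s$. By Cauchy--Schwarz, $\alpha_{st}\beta_{st}<1$. Define a bilinear form $\V$ and a linear form $\mu$ on $\LL$, both vanishing on constants, by
\begin{align}
\V(\ell_s,\ell_t)&=-2\log(1-\alpha_{st}\beta_{st})-\frac2c\,g_sg_t\beta_{st},\label{V}\\
\mu(\ell_s)&=\frac12\log(1-\alpha_{ss}\beta_{ss})+\frac1c\,g_s^2\beta_{ss}.\label{mu}
\end{align}
The influence of one radius is given by a spectral shift function:
\begin{equation}\label{phi}
\phi_f(w)=\frac1\pi\int_0^\infty f'(x)\arg\big(1+w\,g(x+i0)\big)\,dx,\qquad \arg\in[0,\pi].
\end{equation}
For example, $\phi_{\ell_s}(w)=\log(1+wg_s)$. Finally, put
\[
\bar w=\frac w{1+w},\qquad \rho_n^2=n\Var(\bar w_1),\qquad Z_n(f)=\tr f(B_n)-E[\tr f(B_n)\mid W].
\]

\begin{theorem}\label{main}
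Suppose that Assumptions (a)--(c) hold. Then $\V$ has a unique continuous extension to $\F$, and the following statements hold.
\begin{itemize}
\item[(i)] For $f_1,\dots,f_r\in\F$, the conditional law of $(Z_n(f_i))_{i\le r}$ given $W$ converges weakly, in probability, to the law of a centered Gaussian vector $(Z(f_i))_{i\le r}$ with covariances $\V(f_i,f_l)$.
\item[(ii)] For $f\in\F$ there are constants $a_n(f)$ such that
\begin{equation}\label{dec}
\tr f(B_n)=a_n(f)+Z_n(f)+\sum_{j=1}^n\phi_f(w_j)+o_p(1+\rho_n).
\end{equation}
For $f\in\F_0$ one may take $a_n(f)=E\tr f(B_n)-nE\phi_f(w_1)$, and
\[
\Var\tr f(B_n)\le C(1+\rho_n^2)\|f\|^2 .
\]
\end{itemize}
\end{theorem}

For smooth $f$ the centering is explicit. For laws on $[0,\infty)$ define
\[
d(\nu',\nu'')=\sup\Big\{\Big|\int\psi(\bar w)\,d(\nu'-\nu'')\Big|:\ \|\psi\|_{C^2[0,1]}\le1\Big\}.
\]

\begin{theorem}\label{smooth}
There is an absolute integer $k_0$ with the following property. Under Assumptions (a)--(c), $\mu$ has a unique continuous extension to $\F^{k_0}$. Let $f\in\F^{k_0}$, and let $\nu_n^0$ be laws, possibly depending on $W$, that converge weakly to $\nu$ in probability. If $\gamma\ne0$, assume $\int\log(1+w)\,d\nu_n^0<\infty$. Then
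\[
\tr f(B_n)-p\int f\,dF^{c_n,H_p,\nu_n^0}
=\mu(f)+Z_n(f)+n\int\phi_f\,d(\hat\nu_n-\nu_n^0)+o_p\big(1+n\,d(\hat\nu_n,\nu_n^0)\big).
\]
\end{theorem}

\begin{remark}
The choice $\nu_n^0=\hat\nu_n$ gives, for every population satisfying (a)--(c),
\[
\tr f(B_n)-p\int f\,dF^{c_n,H_p,\hat\nu_n}\dto N\big(\mu(f),\V(f,f)\big).
\]
The choice $\nu_n^0=\nu_n$ gives a nonrandom centering with error $o_p(1+\rho_n)$, by \eqref{dist} below. The choice $\nu_n^0=\delta_1$ gives the centering of \cite{HLLZ}.
\end{remark}

\section{Limit laws for heavy- and light-tailed populations}\label{s3}

\subsection{Dispersed radii}

If $\nu$ is not a point mass, then $\rho_n\asymp\sqrt n$ and the radii set the scale.

\begin{theorem}\label{t31}
Suppose that Assumptions (a)--(c) hold. For $f\in\F_0$,
\[
n^{-1/2}\big(\tr f(B_n)-E\tr f(B_n)\big)\dto N\big(0,\Var_\nu\phi_f\big).
\]
For $f\in\F^{k_0}$ the same limit holds with the centering $p\int f\,dF^{c_n,H_p,\nu_n}$, provided that $\gamma=0$ or $\log^2(1+w_1)$ is uniformly integrable.
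\end{theorem}

The last condition holds for every multivariate $t$ law, including the Cauchy law. For the statistic $\log\det(B_n+sI)$ the limiting variance is $\Var_\nu\log(1+wg_s)$.

\subsection{Concentrated radii}

\begin{theorem}\label{t32}
Suppose that (a) and (c) hold and the sample is i.i.d.\ of the form \eqref{model}. Suppose that $\sum_j(w_j-1)\dto S_1$, where $(S_t)$ is a L\'evy process whose Gaussian component has variance $\tau/c$ at time one. Then (b) holds with $\nu=\delta_1$. Jointly for finitely many $f\in\F$, the variable $\tr f(B_n)-a_n(f)-n\phi_f(1)$ converges in distribution to
\begin{equation}\label{id}
Z(f)+\phi_f'(1)S_1+\frac{\tau}{2c}\phi_f''(1)+\sum_{t\le1}\big[\phi_f(1+\Delta S_t)-\phi_f(1)-\phi_f'(1)\Delta S_t\big],
\end{equation}
where $Z$ and $S$ are independent. For $f\in\F^{k_0}$ the same limit holds for
\[
\tr f(B_n)-p\int f\,dF^{c_n,H_p}-\mu(f).
\]
\end{theorem}

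Every limit in distribution of $\sum_j(w_j-1)$ is infinitely divisible, so all such limits are covered. The Gaussian case identifies the exact range of the CLT in \cite{HLLZ}.

\begin{theorem}\label{t33}
Suppose that (a) and (c) hold, the sample is i.i.d.\ of the form \eqref{model}, and $\|\Sigma\|$ is bounded. For $\tau\ge0$ the following are equivalent.
\begin{itemize}
\item[(i)] The conclusion of \cite[Theorem 2.2]{HLLZ} holds with parameter $\tau$. That is, for all the analytic functions admitted there, the variables $\tr f(B_n)-p\int f\,dF^{c_n,H_p}$ converge jointly to the Gaussian law given there.
\item[(ii)] That conclusion holds for $f(x)=x$, namely $\tr B_n-\tr\Sigma\dto N(0,\,2c\Var_H(t)+c\tau\bar t^{\,2})$, where $\bar t=\int t\,dH$.
\item[(iii)] $(np)^{-1/2}\sum_{j=1}^n(\xi_j^2-p)\dto N(0,\tau)$.
\end{itemize}
Under (iii), even if $\|\Sigma\|$ is unbounded, every $f\in\F_0$ satisfies
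\[
\tr f(B_n)-E\tr f(B_n)\dto N\Big(0,\ \V(f,f)+c\tau\Big(\int xf'(x)\,dF^{c,H}(x)\Big)^2\Big).
\]
\end{theorem}

\begin{remark}
Condition (iii) does not require $E\xi_1^2<\infty$. On the other hand, the first two conditions in \eqref{mom} do not imply (iii). They hold if $w_1$ equals $0$ and $2$ with probability $\tau/(2p)$ each and equals $1$ otherwise. For $\tau>0$, $S_1$ is then a difference of two Poisson variables. A Poisson example in a linear model appears in \cite{YZ}.
\end{remark}

\begin{remark}
The class $H^1$ cannot be enlarged to $H^{1/2}$. Take $\Sigma=I$, and let $w_1$ equal a large constant $w_*$ with probability $1/n$ and equal $1$ otherwise. With probability tending to $1/e$ no radius is large, and the top eigenvalue tends to $(1+\sqrt c)^2$. With the same limiting probability exactly one radius is large. The rank-one determinant formula then gives an eigenvalue tending to the root $\lambda_*>(1+\sqrt c)^2$ of $1+w_*g(\lambda_*)=0$. Let $f\ge0$ be a smooth cutoff of $\log\log(1/|x-\lambda_*|)$ near $\lambda_*$. Then $f\in H^{1/2}(\mathbb R)$, but $\tr f(B_n)$ is not tight under any centering, although Theorem \ref{t32} applies to this population.

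The classes $H^s$ with $1/2<s<1$ remain open here; for Wigner matrices see \cite{LS}. We also do not prove the explicit centering for all of $\F$, nor treat functions of faster than logarithmic growth on an unbounded spectrum.
\end{remark}

\section{Proofs}\label{s4}

\subsection{Sketch of the proof of Theorems \ref{main} and \ref{smooth}}

We prove the theorems on $\LL$ and extend them by uniform bounds. This use of a dense class is standard; see \cite{AZ,Sh}. There are five steps.
\begin{itemize}
\item[] \textbf{Step 1}: A Wegner estimate. We count eigenvalue crossings along great circles. The counting is Crofton's, as used for polynomial threshold functions in \cite{Kane}. Wegner estimates for Gaussian perturbations appear in \cite{APSSS}. The splitting of a vector into sparse and spread parts is in the spirit of \cite{RV}.
\item[] \textbf{Step 2}: Variance bounds in $H^1$, for the directions and for the radii.
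\item[] \textbf{Step 3}: A bound on the bias, by the usual resolvent expansion.
\item[] \textbf{Step 4}: A CLT for log-determinants, by a Lindeberg-type replacement. Logarithmic variances like the one in \eqref{V} are known for Gaussian matrices \cite{HKLNP}.
\item[] \textbf{Step 5}: Linearization in the radii, and extension from $\LL$.
\end{itemize}

By rotation invariance we may take $A=\Sigma^{1/2}$. Let $\y_j=\sqrt{c_n}\,\bu_j$ and $Y=(\y_1,\dots,\y_n)$. Then $B_n=\Sigma^{1/2}YWY^\top\Sigma^{1/2}$. Put $\underline B_n=W^{1/2}Y^\top\Sigma YW^{1/2}$, $R=(I+B_n)^{-1}$, and
\[
K(z)=\Sigma^{1/2}(B_n-z)^{-1}\Sigma^{1/2},\qquad L(z)=W^{1/2}(\underline B_n-z)^{-1}W^{1/2}.
\]
Outside Sections \ref{s44} and \ref{s45}, an omitted argument means $z=-1$. A subscript $(j)$ means that observation $j$ is deleted. With $Q_j=\y_j^\top K_{(j)}\y_j$ and $\tilde b_j=w_j/(1+w_jQ_j)$, the Schur and Sherman--Morrison formulas give, for every $z$,
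\begin{equation}\label{SM}
\tilde b_j=-zL_{jj},\qquad w_jK\y_j=\tilde b_jK_{(j)}\y_j,\qquad K-K_{(j)}=-\tilde b_jK_{(j)}\y_j\y_j^\top K_{(j)} .
\end{equation}

Fix $\delta\in(0,1)$ with $\nu((\delta,1/\delta))>2\delta$ and $cH((\delta,\infty))>2\delta$. Next fix $\epsilon_0>0$, small in terms of $\delta$ and $c$. Then fix $M>1$ with $\nu([M,\infty))<\epsilon_0/2$ and $cH([M,\infty))<\epsilon_0/2$. Call a triple $(c',H',\nu')$ \emph{regular} if $c/2<c'<2c$ and each of the measures $\nu'$ and $c'H'$ gives mass more than $\delta$ to $(\delta,\infty)$ and less than $\epsilon_0$ to $[M,\infty)$. This is an open condition for weak convergence. Call $W$ regular if $(c_n,H_p,\hat\nu_n)$ is regular. By Hoeffding's inequality, $W$ is regular with probability at least $1-Ce^{-\kappa n}$.

Here and below $n$ is large, and $C,\kappa$ are positive constants that do not depend on $n$ or on the regular $W$. We write $E_W$ and $\Var_W$ for conditioning on $W$. The integer $k$, the set $J$, the subspace $V$, the projection $P$ and the good event $\G$ are defined in and before Lemma \ref{geo}.

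\subsection{A Wegner estimate}

Let $\lambda_i$ be the nonzero eigenvalues of $B_n$, with orthonormal eigenvectors $\bv_i$. Set
\[
\theta_i=\frac1{1+\lambda_i},\qquad \ba_i=\Sigma^{1/2}\bv_i,\qquad \bb_i=(b_{ij})_j=WY^\top\ba_i .
\]
The eigenvalue equation gives $\Sigma Y\bb_i=\lambda_i\ba_i$.

\begin{lemma}\label{weg}
For regular $W$ and Borel $\psi\ge0$,
\[
E_W\Big[1_\G\sum_i\psi(\theta_i)\,\theta_i^2\Big((1-\theta_i)\|\ba_i\|^2+\sum_{j\in J}(\y_j^\top\ba_i)^2\Big)\Big]\le Cn\int_0^1\psi(\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
Fix $j$, and let $\bu$ be uniform among the unit vectors orthogonal to $\bu_j$. Replace $\bu_j$ by $\bu_j\cos t+\bu\sin t$. The resulting matrix $B(t)$ has the law of $B_n$ for each $t$, and its eigenvalues form analytic branches $\lambda_i(t)$. Let $x$ be an eigenvalue of neither $B_{(j)}$ nor $B(0)$. Then $\det(B(t)-x)$ is a nonzero trigonometric polynomial of degree at most two, and $B(t)-x$ has nullity at most one. So the branches meet $x$ at most four times on $[0,2\pi)$. For Borel $\varphi\ge0$, the area formula gives
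\[
\int_0^{2\pi}\sum_i\varphi(\lambda_i(t))\,|\dot\lambda_i(t)|\,dt\le4\int\varphi .
\]
By stationarity in $t$, $E_W\sum_i\varphi(\lambda_i)|\dot\lambda_i(0)|\le\int\varphi$.

On each eigenspace, $\sum|\dot\lambda_i(0)|$ is the trace norm of the compression of $\dot B(0)$. It is therefore at least the corresponding sum of $|\bv_i^\top\dot B(0)\bv_i|=2\sqrt{c_n}\,|b_{ij}|\,|\bu^\top\ba_i|$. Let $\Pi_j$ be the projection onto $\bu_j^\perp$. Averaging over $\bu$ and summing over $j$, we get
\begin{equation}\label{crof}
E_W\sum_i\varphi(\lambda_i)\,n^{-1/2}\sum_j|b_{ij}|\,\|\Pi_j\ba_i\|\le Cn\int\varphi .
\end{equation}

We now bound the weight in \eqref{crof} from below on $\G$. Fix $i$ and drop it from the notation. The set $S_0=\{j:\|\Pi_j\ba\|<\|\ba\|/2\}$ has at most $C\le k$ elements, because $\|Y\|\le C$. Put $r=n^{-1/2}\sum_{j\notin S_0}|b_j|$. The weight is at least $r\|\ba\|/2$.

Let $S$ consist of $S_0$ and the indices of the $k$ largest $|b_j|$ outside $S_0$. Then $|S|\le2k$ and $\|\bb_{S^c}\|\le r\sqrt{n/k}\le Cr$. In the identity $\ba=\lambda^{-1}\Sigma Y\bb$, separate the term $\lambda^{-1}\Sigma P_{V^\perp}Y\bb_{S^c}$. Its norm is at most $Cr/\lambda$, and the rest lies in $V+\operatorname{span}\{\Sigma\y_j:j\in S\}$. By \eqref{G3},
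\[
r\ge\delta n^{-1/2}\sum_{j\in J\setminus S}|\y_j^\top\ba|\ge\kappa\|\ba\|-Cr/\lambda .
\]
Since $1-\theta=\lambda/(1+\lambda)$, this means
\begin{equation}\label{w1}
(1-\theta)\|\ba\|\le Cr .
\end{equation}
Next, $\|PY\bb\|\le\|\Sigma Y\bb\|/\delta=\lambda\|\ba\|/\delta$. So \eqref{G2}, applied to $\bb_S$, gives $\|\bb\|\le C(\lambda\|\ba\|+r)$. Let $Y_J$ be the matrix of the columns in $J$. If $\lambda\le1$, then $\|Y_J^\top\ba\|\le\|\bb\|/\delta\le Cr$ by \eqref{w1}. If $\lambda>1$, then $\|Y_J^\top\ba\|\le C\|\ba\|\le Cr$, again by \eqref{w1}. In both cases
\[
(1-\theta)\|\ba\|^2+\|Y_J^\top\ba\|^2\le Cr\|\ba\| .
\]
Apply \eqref{crof} with $\varphi(\lambda)=\psi(\theta)\theta^2$ for $\lambda>0$, and use $|d\theta|=\theta^2d\lambda$.
\end{proof}

\subsection{Variance bounds}

\begin{lemma}\label{vdir}
For regular $W$ and $f\in\F_0$, $\Var_W\tr f(B_n)\le C\|f\|^2$. Also $\Var_W\tr\ell_1(B_n)\le C$.
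\end{lemma}

\begin{proof}
The Poincar\'e inequality on the product of spheres gives $\Var_W\Phi\le Cn^{-1}E_W\|\nabla_Y\Phi\|_{HS}^2$. For $\Phi=\tr\ell_1(B_n)$, column $j$ of the gradient is $2w_jK\y_j=2L_{jj}K_{(j)}\y_j$. Lemma \ref{geo}(ii) gives the second claim.

For $h\in C^1$ we have $\nabla_Y\tr h(R)=-2\sum_ih'(\theta_i)\theta_i^2\,\ba_i\bb_i^\top$. The vectors $\lambda_i^{-1/2}W^{1/2}Y^\top\ba_i$ are orthonormal eigenvectors of $\underline B_n$. Hence $\sum_i(\theta_i/\lambda_i)\bb_i\bb_i^\top\preceq L$, and
\[
\|\nabla_Y\tr h(R)\|_{HS}^2\le4\|L\|\sum_ih'(\theta_i)^2\theta_i^2(1-\theta_i)\|\ba_i\|^2 .
\]
On $\G$ use Lemma \ref{weg}. Off $\G$ use $\theta_i\|\ba_i\|^2\le\|K\|$, H\"older's inequality and Lemma \ref{geo}. This yields
\[
\Var_W\tr h(R)\le C\|h'\|_2^2+Ce^{-\kappa n}\|h'\|_\infty^2 .
\]
For $h\in H^1$, extend $h$ by constants and mollify at scale $n^{-2}$. The result $h_n$ satisfies $\|h_n'\|_2\le\|h'\|_2$, $\|h_n'\|_\infty\le Cn\|h'\|_2$ and $\|h-h_n\|_\infty\le\|h'\|_2/n$. The last bound gives $|\tr h(R)-\tr h_n(R)|\le c_n\|h'\|_2$, and the claim follows.
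\end{proof}

\begin{lemma}\label{vrad}
For $f\in\F_0$, $\Var(E_W\tr f(B_n))\le C(1+\rho_n^2)\|f\|^2$.
\end{lemma}

\begin{proof}
Let $\mathcal I=\{w\in(\delta,1/\delta):(\bar w-E\bar w_1)^2\le\rho_n^2/(n\delta)\}$. By Chebyshev's inequality, $\nu_n(\mathcal I)\ge\delta$. Let $R^*$ be $R$ with $w_1$ replaced by an independent copy $w^*$, and put $\Delta=\tr h(R^*)-\tr h(R)$. A variance is at most the mean squared deviation from any fixed value. So the Efron--Stein and Jensen inequalities give
\[
\Var(E_W\tr f(B_n))\le\frac n\delta\,E\big[\Delta^21_{\{w_1\in\mathcal I\}}\big].
\]
By the Sherman--Morrison formula, $R^*=R-t\br\br^\top$, where
\[
\br=R\Sigma^{1/2}\y_1,\qquad t=\frac{(w^*-w_1)(1+w_1Q_1)}{1+w^*Q_1}.
\]
Let $\mathcal E$ be the event that $W$ is regular, $\G$ holds and $\kappa\le Q_1\le C$. By Lemmas \ref{quad} and \ref{geo}, $P(\mathcal E^c)\le Ce^{-\kappa n}$. Off $\mathcal E$ we use the bound $|\Delta|\le\|f\|$ of Lemma \ref{rank}.

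On $\mathcal E\cap\{w_1\in\mathcal I\}$ we have $|t|\le C|\bar w^*-\bar w_1|$ and $\|\br\|^2\le\y_1^\top K\y_1\le C$. As $w_1>0$, the vector $\br$ is orthogonal to the kernel of $B_n$. So its spectral measure for $R$ is $\sum_i\theta_i^2(\y_1^\top\ba_i)^2\delta_{\theta_i}$. Lemma \ref{rank} and Cauchy--Schwarz give
\[
\Delta^2\le C(\bar w^*-\bar w_1)^2\sum_iv(\theta_i)^2\theta_i^2(\y_1^\top\ba_i)^2 .
\]
For $w_1\in\mathcal I$, the mean of $(\bar w^*-\bar w_1)^2$ over $w^*$ is at most $C\rho_n^2/n$. By exchangeability of the observations and Lemma \ref{weg},
\[
E\big[\Delta^21_{\mathcal E\cap\{w_1\in\mathcal I\}}\big]
\le\frac{C\rho_n^2}{n^2}E\Big[1_{\{W\text{ regular}\}}1_\G\sum_iv(\theta_i)^2\theta_i^2\sum_{j\in J}(\y_j^\top\ba_i)^2\Big]
\le\frac{C\rho_n^2}n\|v\|_2^2 .
\]
Since $\|v\|_2\le2\|f\|$, the proof is complete.
\end{proof}

\subsection{The deterministic approximation}\label{s44}

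Fix a regular $W$ and $z\in\CC^+$, and put $\omega=(1+|z|)^2/\Im z$. For $x\ge0$,
\[
(1+|z|)^{-1}\le(1+x)/|x-z|\le C\omega .
\]
Write $O_*(y)$ for a quantity whose $L^q$ norm given $W$ is at most $C_q\omega^{N}y$ for each fixed $q$, where $N$ is an absolute constant. By Lemma \ref{geo} and \eqref{SM}, the quantities $\|K(z)\|$, $\|K_{(j)}(z)\|$ and $\tilde b_j$ are $O_*(1)$. Lemma \ref{geo} also shows that $\bar g=n^{-1}E_W\tr K(z)$ satisfies
\begin{equation}\label{adm}
|\bar g|\le C\omega,\qquad \Im\bar g\ge\kappa/\omega .
\end{equation}

For a regular triple $(c',H',\nu')$, set
\[
\Psi(g)=\int\frac{w\,d\nu'(w)}{1+wg},\qquad \Gamma(e)=c'\int\frac{t\,dH'(t)}{te-z}.
\]
If $g$ satisfies \eqref{adm} and $e=\Psi(g)$, then
\[
\Big|\frac w{1+wg}\Big|\le C\omega,\qquad -\Im e=\Im g\int\Big|\frac w{1+wg}\Big|^2d\nu'\ge\kappa\omega^{-3},\qquad \Big|\frac t{te-z}\Big|\le C\omega^3 .
\]

\medskip\noindent\emph{The approximate equation.}
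Use the triple $(c_n,H_p,\hat\nu_n)$. Put $\bar e=\Psi(\bar g)$ and $\bar b_j=w_j/(1+w_j\bar g)$. For a nonrandom matrix $D$ with $\|D\|=O_*(1)$, let
\[
\varepsilon_j(D)=\y_j^\top K_{(j)}D\y_j-n^{-1}E_W\tr KD .
\]
By \eqref{SM}, $\tr(K-K_{(j)})D=O_*(1)$. Burkholder's inequality then gives $\tr KD-E_W\tr KD=O_*(\sqrt n)$. With Lemma \ref{quad}, we get $\varepsilon_j(D)=O_*(n^{-1/2})$ and $E_W\varepsilon_j(D)=O_*(n^{-1})$. The identity $\tilde b_j=\bar b_j-\bar b_j^2\varepsilon_j(I)+\bar b_j^2\tilde b_j\varepsilon_j(I)^2$ now yields
\begin{equation}\label{key}
E_W\tr(YWY^\top KD)=\sum_jE_W\big[\tilde b_j\,\y_j^\top K_{(j)}D\y_j\big]=\bar e\,E_W\tr KD+O_*(1).
\end{equation}
With $T=\Sigma(\bar e\Sigma-z)^{-1}$, the resolvent identity reads $K-T=T(\bar eI-YWY^\top)K$. Taking $D=T$ and then $D=I$ in \eqref{key}, we obtain
\begin{equation}\label{appr}
\bar g=\Gamma(\Psi(\bar g))+O_*(n^{-1}),\qquad p+zE_W\tr(B_n-z)^{-1}=n\bar g\bar e+O_*(1).
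\end{equation}

\medskip\noindent\emph{Stability.}
Suppose that $g^{(1)},g^{(2)}$ satisfy \eqref{adm} and $g^{(i)}=\Gamma(e^{(i)})+\eta_i$, where $e^{(i)}=\Psi(g^{(i)})$. Let
\[
q_i=c'\int\frac{t^2\,dH'}{|te^{(i)}-z|^2}\int\frac{w^2\,d\nu'}{|1+wg^{(i)}|^2}.
\]
Subtracting the equations and using Cauchy--Schwarz gives
\[
|g^{(1)}-g^{(2)}|\le\sqrt{q_1q_2}\,|g^{(1)}-g^{(2)}|+|\eta_1|+|\eta_2| .
\]
Taking imaginary parts gives
\begin{equation}\label{im}
(1-q_i)\Im g^{(i)}=c'\,\Im z\int\frac{t\,dH'}{|te^{(i)}-z|^2}+\Im\eta_i .
\end{equation}
The first term on the right is at least $\kappa\omega^{-3}$, because $c'H'((\delta,M))\ge\delta/2$. If both $|\eta_i|\le\kappa\omega^{-3}/2$, then $1-q_i\ge\kappa'\omega^{-4}$ for some $\kappa'>0$. Otherwise we use $|g^{(i)}|\le C\omega$. In both cases
\begin{equation}\label{stab}
|g^{(1)}-g^{(2)}|\le C\omega^4(|\eta_1|+|\eta_2|).
\end{equation}
For exact solutions in $\CC^+$, \eqref{im} gives $q_i<1$. Hence there is at most one such solution.

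\medskip\noindent\emph{Existence.}
Given a regular triple, approximate it by nonrandom $\Sigma$ and $W$ of growing size. The functions $\bar g$ form a normal family on $\CC\setminus[0,\infty)$, by Lemma \ref{geo}. By \eqref{appr}, every limit point solves \eqref{eq}. So the solution exists, is analytic, satisfies \eqref{adm}, and obeys $\kappa_s\le g_s\le C_s$ uniformly over regular triples. Normality and uniqueness also show that it depends continuously on the triple.

For $s\ge1$ we have $g_s\le C$, hence $e_s\ge\kappa$. By dominated convergence in \eqref{eq}, $g_s\to0$ and then $g_se_s\to0$ as $s\to\infty$. By \eqref{appr}, $m$ is a limit of Stieltjes transforms of probability measures on $[0,\infty)$. No mass is lost, because $s\,m(-s)=1-g_se_s/c'\to1$.

\begin{lemma}\label{bias}
There is an absolute integer $k_0$ with the following property. If $W$ and $(c_n,H_p,\nu^0)$ are regular and $f\in\F_0\cap\F^{k_0}$, then
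\[
\Big|E_W\tr f(B_n)-p\int f\,dF^{c_n,H_p,\nu^0}\Big|\le C\|h\|_{C^{k_0}}\big(1+n\,d(\hat\nu_n,\nu^0)\big).
\]
\end{lemma}

\begin{proof}
Write $d=d(\hat\nu_n,\nu^0)$. The function $w/(1+w\bar g)=\bar w/(1-\bar w+\bar w\bar g)$ has $C^2$ norm $O_*(1)$ in $\bar w$. So $\bar g$ solves the equation for $\nu^0$ with error $O_*(n^{-1}+d)$. By \eqref{stab} and \eqref{appr},
\[
E_W\tr(B_n-z)^{-1}-p\,m^0(z)=O_*(1+nd),
\]
where $m^0$ is the Stieltjes transform for $\nu^0$. Put $\theta=1/(1+x)$ and $\zeta=1/(1+z)$. Then
\[
\frac1{\theta-\zeta}=-(1+z)-\frac{(1+z)^2}{x-z},
\]
and $\omega\le C/|\Im\zeta|$ for bounded $\zeta$. The Helffer--Sj\"ostrand formula writes $h(\theta)=\int(\theta-\zeta)^{-1}\chi(\zeta)\,d^2\zeta$, where $\chi$ is supported in a fixed bounded set and $|\chi(\zeta)|\le C\|h\|_{C^{k_0}}|\Im\zeta|^{k_0-1}$. For large $k_0$ we may integrate the preceding bound against $\chi$.
\end{proof}

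\begin{lemma}\label{phil}
For $f\in\F$, the function $\phi_f$ is continuous, and $\phi_{\ell_s}(w)=\log(1+wg_s)$. For $f\in\F_0$:
\begin{itemize}
\item[(i)] $|\phi_f|\le\|f\|$. If $f\in\F^{k_0}$, the $C^2$ norm of $\phi_f$ as a function of $\bar w$ is at most $C\|h\|_{C^{k_0}}$.
\item[(ii)] If $\nu=\delta_{w_0}$, then $\phi_f$ is analytic on a fixed neighborhood of $w_0$, where $|\phi_f'|\le C\|f\|$. If $w_0=1$, then $\phi_f'(1)=c\int xf'\,dF^{c,H}$.
\item[(iii)] $n\Var\phi_f(w_1)\le C\rho_n^2\|f\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\log(1+wg(z))$ has imaginary part in $[0,\pi]$ on $\CC^+$, is real on $(-\infty,0)$, and tends to zero at $-\infty$. Its Nevanlinna representation is therefore
\[
\log(1+wg(z))=\frac1\pi\int_0^\infty\frac{\arg(1+wg(x+i0))}{x-z}\,dx .
\]
This gives $\phi_{\ell_s}$. It also shows that $f(x)=1/(x-z)$ has $\phi_f(w)=-g'(z)w/(1+wg(z))$. The $C^2$ bound follows as in Lemma \ref{bias}, after increasing $k_0$ if necessary. Clearly $|\phi_f|\le\|h'\|_1\le\|f\|$, so continuity follows by uniform approximation.

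If $\nu=\delta_{w_0}$, then $1+wg=(1+w_0g)\big(1+(w/w_0-1)ge\big)$. Cauchy--Schwarz and \eqref{im} give $|ge|^2\le c$ on $\CC^+$. Expanding the logarithm of the second factor proves (ii), since $ge=c\int x(x-z)^{-1}dF^{c,H}$ when $w_0=1$.

If $\nu$ is not a point mass, then $\rho_n^2\ge\kappa n$ and (iii) follows from (i). If $\nu=\delta_{w_0}$, define $w_\circ$ by $\bar w_\circ=E\bar w_1$, so that $w_\circ\to w_0$. By (i) and (ii), $|\phi_f(w)-\phi_f(w_\circ)|\le C\|f\|\,|\bar w-\bar w_\circ|$ for all $w$. This gives (iii).
\end{proof}

We record one more consequence of \eqref{eq}. For $g,e>0$ let
\[
\Lambda_s(\nu';g,e)=p\int\log(te+s)\,dH_p(t)+n\int\log\frac{1+wg}{1+w}\,d\nu'(w)-nge .
\]
The solution of \eqref{eq} for $(c_n,H_p,\nu')$ at $z=-s$ is a stationary point in $(g,e)$. Denote the value there by $\Lambda_s(\nu')$. By stationarity, $\partial_s\Lambda_s(\nu')=p\,m(-s)$. Thus
\begin{equation}\label{Lam}
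\begin{aligned}
p\int(\ell_s-\ell_1)\,dF^{c_n,H_p,\nu'}&=\Lambda_s(\nu')-\Lambda_1(\nu'),\\
p\int\ell_s\,dF^{c_n,H_p,\nu'}&=\Lambda_s(\nu')+n\int\log(1+w)\,d\nu' .
\end{aligned}
\end{equation}
The second line requires the last integral to be finite. It follows by integrating the derivative from $s$ to $\infty$. Indeed $g_s$ and $g_se_s$ tend to zero, and so does $e_s/s$, because $g_se_s=c_n\int te_s(te_s+s)^{-1}dH_p$.

\subsection{Convergence of the log-determinants}\label{s45}

\begin{lemma}\label{logdet}
Let $W$ be nonrandom with $\hat\nu_n\to\nu$ weakly. Jointly for finitely many $s>0$, the variables
\[
\log\det(B_n+s)-p\int\ell_s\,dF^{c_n,H_p,\hat\nu_n}
\]
converge to a Gaussian vector with means \eqref{mu} and covariances \eqref{V}. Their expectations converge to $\mu(\ell_s)$.
\end{lemma}

\begin{proof}
Let $(g,e)$ solve \eqref{eq} for $(c_n,H_p,\hat\nu_n)$ at $z=-s$. Put $b_j=w_j/(1+w_jg)\le C$, so that $e=n^{-1}\sum_jb_j$. Define
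\[
N_j=\sum_{i\le j}w_i\y_i\y_i^\top+\frac1n\sum_{i>j}b_iI,\qquad N_j^\circ=N_{j-1}-\frac{b_j}nI .
\]
Let $K_j=\Sigma^{1/2}(\Sigma^{1/2}N_j\Sigma^{1/2}+s)^{-1}\Sigma^{1/2}$, and define $K_j^\circ$ from $N_j^\circ$ in the same way. Note that $K_j^\circ$ depends only on $\y_1,\dots,\y_{j-1}$. Put
\[
\Delta_j=\frac1n\tr K_j-g,\qquad \Delta_j^\circ=\frac1n\tr K_j^\circ-g,\qquad \varepsilon_j=\y_j^\top K_j^\circ\y_j-\frac1n\tr K_j^\circ .
\]
Then $\Delta_0=0$. A hat will denote the same quantity at a second value $\hat s$, and $\tilde O(y)$ means $O(y\log^Cn)$, uniformly in $j$.

Either $N_j^\circ$ contains at least $\delta n/3$ of the observations in $J$, or $N_j^\circ\succeq\kappa I$. By Lemma \ref{geo}, $\max_j\|K_j^\circ\|\le C$ with probability tending to one. By Lemma \ref{quad}, we may also assume that $|\y_j^\top D\y_j-n^{-1}\tr D|\le n^{-1/2}\log n$ for all $j$, whenever $D$ is a product of at most three factors $K_j^\circ$ or $\hat K_j^\circ$. In martingale arguments we insert the indicators of $\|K_j^\circ\|\le C$. They are predictable and change nothing on this event. We have
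\begin{equation}\label{step}
K_{j-1}=K_j^\circ-\frac{b_j}n(K_j^\circ)^2+O(n^{-2}),\qquad
K_j=K_j^\circ-\frac{b_j\,K_j^\circ\y_j\y_j^\top K_j^\circ}{1+b_j(\varepsilon_j+\Delta_j^\circ)},
\end{equation}
where the error is in operator norm. In particular, $\Delta_j^\circ=\Delta_{j-1}+O(n^{-1})$.

\medskip\noindent\emph{The trace.}
Let $\varepsilon_j'=\y_j^\top(K_j^\circ)^2\y_j-n^{-1}\tr(K_j^\circ)^2$. As long as $|\Delta_{j-1}|\le n^{-1/2}$, \eqref{step} gives
\[
n(\Delta_j-\Delta_{j-1})=-b_j\varepsilon_j'+b_j^2\varepsilon_j\,\frac1n\tr(K_j^\circ)^2+O(|\Delta_{j-1}|)+\tilde O(n^{-1}).
\]
The first two terms are martingale differences with variance $O(n^{-1})$. By Doob's inequality, their partial sums are all at most $\log n$ in modulus with probability tending to one. Hence $n|\Delta_j|\le\tilde O(1)+C\sum_{i<j}|\Delta_i|$. Gronwall's inequality and induction on $j$ give $\Delta_j=\tilde O(n^{-1})$ for all $j$.

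\medskip\noindent\emph{The product of two resolvents.}
Let $U_j=n^{-1}\tr K_j\hat K_j$. Substitute \eqref{step}. The terms with three factors cancel to leading order, which leaves
\[
U_j-U_{j-1}=\frac1nb_j\hat b_jU_{j-1}^2+\tilde O(n^{-3/2}).
\]
We have $U_0\to\alpha_{s\hat s}>0$ and $n^{-1}\sum_jb_j\hat b_j\to\beta_{s\hat s}$. The recursion and the bound on $\|K_j^\circ\|$ give $\kappa\le U_j\le C$. Summing the increments of $1/U_j$ yields $1/U_n=1/\alpha_{s\hat s}-\beta_{s\hat s}+o(1)$. Summing those of $\log U_j$ then yields
\begin{equation}\label{ric}
\frac1n\sum_jb_j\hat b_jU_{j-1}=\log\frac{U_n}{U_0}+o(1)=-\log(1-\alpha_{s\hat s}\beta_{s\hat s})+o(1).
\end{equation}

\medskip\noindent\emph{The determinant.}
Passing from $N_{j-1}$ to $N_j$ changes $\log\det(\Sigma^{1/2}N\Sigma^{1/2}+s)$ by
\[
\log(1+w_jg)+\log\big(1+b_j(\varepsilon_j+\Delta_j^\circ)\big)-\log\det\Big(I+\frac{b_j}nK_j^\circ\Big).
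\]
Sum over $j$, and use \eqref{Lam} and $nge=\sum_jb_jg$. On expanding the logarithms, the terms $b_j\Delta_j^\circ$ cancel. The variable in the lemma thus equals
\begin{equation}\label{mart}
\sum_jb_j\varepsilon_j-\frac12\sum_jb_j^2\varepsilon_j^2+\frac1{2n^2}\sum_jb_j^2\tr(K_j^\circ)^2+\tilde O(n^{-1/2}).
\end{equation}
Let $E_{j-1}$ denote expectation given $\y_1,\dots,\y_{j-1}$. By \eqref{cov} and \eqref{ric},
\[
\sum_jb_j\hat b_jE_{j-1}\varepsilon_j\hat\varepsilon_j
=\frac2n\sum_jb_j\hat b_j\Big(U_{j-1}-\frac{g\hat g}{c_n}\Big)+o_p(1)=\V(\ell_s,\ell_{\hat s})+o_p(1).
\]
The differences $b_j\varepsilon_j$ have fourth moments $O(n^{-2})$. So the martingale CLT applies to the first sum in \eqref{mart}, and $\sum_jb_j^2\varepsilon_j^2\to\V(\ell_s,\ell_s)$ in probability. By \eqref{ric}, the remaining terms of \eqref{mart} tend to
\[
-\tfrac12\V(\ell_s,\ell_s)-\tfrac12\log(1-\alpha_{ss}\beta_{ss})=\mu(\ell_s).
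\]
Finally, the variances are bounded by Lemma \ref{vdir}. Together with convergence in distribution, this gives convergence of the expectations.
\end{proof}

\subsection{Completion of the proof of Theorems \ref{main} and \ref{smooth}}

\emph{Theorem \ref{main}(i).}
Take a nonrandom sequence $W$ with $\hat\nu_n\to\nu$. Lemma \ref{logdet} proves the CLT on $\LL$. By Lemma \ref{vdir} and Fatou's lemma, $\V(f,f)\le C\|f\|^2$ on $\LL\cap\F_0$. So $\V$ extends to $\F=\mathbb R\ell_1+\F_0$. Lemma \ref{vdir} and density extend the CLT to $\F$. For random radii, $\hat\nu_n\to\nu$ in probability, and (i) follows.

\medskip\noindent\emph{Linearization in the radii.}
Let $\nu_n^0\to\nu$ in probability, and write $d=d(\hat\nu_n,\nu_n^0)$. Then $d=o_p(1)$. Let $(\hat g,\hat e)$ and $(g^0,e^0)$ be the solutions at $z=-s$ for $\hat\nu_n$ and $\nu_n^0$. Both tend to $(g_s,e_s)$. Subtracting their equations gives
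\[
\hat g-g^0=-(\alpha_{ss}+o_p(1))(\hat e-e^0),\qquad \hat e-e^0=-(\beta_{ss}+o_p(1))(\hat g-g^0)+O_p(d).
\]
Since $\alpha_{ss}\beta_{ss}<1$, both differences are $O_p(d)$. The function $\Lambda_s(\hat\nu_n;\cdot,\cdot)$ is stationary at $(\hat g,\hat e)$, and its Hessian is $O(n)$ nearby. Therefore
\[
\Lambda_s(\hat\nu_n)-\Lambda_s(\nu_n^0)=n\int\log\frac{1+wg^0}{1+w}\,d(\hat\nu_n-\nu_n^0)+O_p(nd^2).
\]
The integrand is $\log(1-\bar w+\bar wg^0)$, so replacing $g^0$ by $g_s$ costs $o_p(nd)$. With Lemma \ref{logdet} and \eqref{Lam}, we obtain
\begin{multline}\label{star}
E_W\tr\ell_s(B_n)=\Lambda_s(\nu_n^0)+\mu(\ell_s)+\sum_j\log(1+w_j)\\
+n\int\log\frac{1+wg_s}{1+w}\,d(\hat\nu_n-\nu_n^0)+o_p(1+nd).
\end{multline}

\medskip\noindent\emph{Theorem \ref{smooth}.}
By \eqref{star} and \eqref{Lam}, the theorem holds for $f\in\LL$. For $f\in\F_0\cap\F^{k_0}$, Lemmas \ref{bias} and \ref{phil}(i) give
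\[
\Big|E_W\tr f(B_n)-p\int f\,dF^{c_n,H_p,\nu_n^0}-n\int\phi_f\,d(\hat\nu_n-\nu_n^0)\Big|\le C\|h\|_{C^{k_0}}(1+nd)
\]
whenever both triples are regular. Taking $\nu_n^0=\hat\nu_n$ shows that $|\mu(f)|\le C\|h\|_{C^{k_0}}$ on $\LL\cap\F_0$. So $\mu$ extends, and density proves the theorem.

\medskip\noindent\emph{Theorem \ref{main}(ii).}
Taylor's formula about $u=E\bar w_1$ reads
\[
\psi(\bar w)=\psi(u)+\psi'(u)(\bar w-u)+\int_0^1\psi''(y)k_y(\bar w)\,dy,\qquad 0\le k_y(\bar w)\le|\bar w-u| .
\]
Bounding each empirical average in $L^2$ gives
\begin{equation}\label{dist}
E\big[n\,d(\hat\nu_n,\nu_n)\big]\le2\rho_n .
\end{equation}
So \eqref{star} with $\nu_n^0=\nu_n$ proves \eqref{dec} on $\LL$.

For $f\in\F_0$ put $\Xi_n(f)=E_W\tr f(B_n)-\sum_j\phi_f(w_j)$. By Lemmas \ref{vrad} and \ref{phil}(iii),
\[
\Var\Xi_n(f)\le C(1+\rho_n^2)\|f\|^2 .
\]
For $f\in\LL\cap\F_0$, $\Xi_n(f)$ is a constant plus $o_p(1+\rho_n)$. By the variance bound, the constant may be taken to be $E\Xi_n(f)$. The same bound and density extend this to $\F_0$. Adding a multiple of $\ell_1$ gives \eqref{dec} on $\F$.

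The bound on $\Var\tr f(B_n)$ follows from Lemmas \ref{vdir} and \ref{vrad}. On the exponentially unlikely event that $W$ is not regular, we use $|\tr f(B_n)-pf(0)|\le p\|f\|$. \qed

\subsection{Proofs of the results in Section \ref{s3}}

\begin{proof}[Proof of Theorem \ref{t31}]
We have $\rho_n\le\sqrt n$ and $Z_n(f)=O_p(1)$. The function $\phi_f$ is continuous and bounded by $C+C|\gamma|\log(1+w)$. Apply Lindeberg's theorem to $\sum_j\phi_f(w_j)$ in Theorem \ref{main}, or in Theorem \ref{smooth} with $\nu_n^0=\nu_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t32}]
Put $X_j=w_j-1$, and let $\Pi$ be the L\'evy measure of $S$. We use the classical theory of i.i.d.\ arrays \cite[Chapters 15--16]{Kal}. It gives $X_1\to0$ in probability, $nE(X_1^2\wedge1)=O(1)$, and convergence of the partial-sum process to $S$. It also gives, for almost every $\epsilon>0$,
\[
nE\big[X_1^21_{\{|X_1|\le\epsilon\}}\big]\to\frac\tau c+\int_{|y|\le\epsilon}y^2\,\Pi(dy).
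\]
In particular, $\nu=\delta_1$ and $\rho_n=O(1)$.

Let $\psi$ be continuous, smooth near zero, and zero at zero. Consider $\sum_j[\psi(X_j)-\psi'(0)X_j]$. Its terms with $|X_j|>\epsilon$ converge, jointly with $\sum_jX_j$, to the corresponding sum over the jumps of $S$. As $n\to\infty$ and then $\epsilon\to0$, the sum of the other terms has mean tending to $\tau\psi''(0)/(2c)$ and variance tending to zero. Taking $\psi(y)=\phi_f(1+y)-\phi_f(1)$ gives the last three terms of \eqref{id}, and Theorem \ref{main} gives the first claim.

The same argument shows that
\[
n\,d(\hat\nu_n,\delta_1)\le\Big|\sum_j(\bar w_j-\tfrac12)\Big|+\sum_j(\bar w_j-\tfrac12)^2=O_p(1).
\]
So Theorem \ref{smooth} with $\nu_n^0=\delta_1$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t33}]
Condition (iii) says that $\sum_j(w_j-1)\dto N(0,\tau/c)$. A normal limit forces $\max_j|w_j-1|\to0$ in probability.

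Assume (iii). With probability tending to one, $B_n$ lies between $1\pm o(1)$ times a Gaussian sample covariance matrix with covariance $\Sigma$. So its spectrum lies in any given neighborhood of
\[
\big[\liminf\lambda_{\min}(\Sigma)\,1_{(0,1)}(c)(1-\sqrt c)^2,\ \limsup\lambda_{\max}(\Sigma)(1+\sqrt c)^2\big].
\]
The same is true of the support of $F^{c_n,H_p}$; see \cite{BS04}. The functions admitted in \cite{HLLZ} are analytic near this interval, so we may multiply them by a smooth cutoff. Theorem \ref{t32} then gives a Gaussian limit that depends on the radii only through $\tau$. The radii $\xi_1^2=p\pm\sqrt{\tau p}$, with a fair sign, satisfy both (iii) and \eqref{mom}. Hence this limit is the one in \cite{HLLZ}, and (i) holds. Clearly (i) implies (ii).

Assume (ii). Put $q_j=\y_j^\top\Sigma\y_j$ and $\bar q=n^{-1}\tr\Sigma\to c\bar t>0$. Then
\[
\tr B_n-\tr\Sigma=\sum_j(w_jq_j-\bar q)=\bar q\sum_j(w_j-1)+\sum_jw_j(q_j-\bar q).
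\]
The normal limit forces $\max_j|w_jq_j-\bar q|\to0$ in probability. By Lemma \ref{quad}, $\max_j|q_j-\bar q|\to0$ as well. Thus $\max_j|w_j-1|\to0$. Given $W$, the last sum is therefore asymptotically $N(0,2c\Var_H(t))$, by \eqref{cov} and Lyapunov's theorem. Dividing characteristic functions gives $\bar q\sum_j(w_j-1)\dto N(0,c\tau\bar t^{\,2})$, which is (iii).

For the last assertion, $\phi_f$ is bounded. So the criteria for normal convergence give
\[
n\big(E\phi_f(w_1)-\phi_f(1)\big)\to\frac{\tau}{2c}\phi_f''(1).
\]
Now use Theorem \ref{t32} with $a_n(f)=E\tr f(B_n)-nE\phi_f(w_1)$, and Lemma \ref{phil}(ii).
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{quad}
Let $\y=\sqrt{c_n}\,\bu_1$. If $\|D\|\le1$, then $P(|\y^\top D\y-n^{-1}\tr D|>t)\le Ce^{-\kappa nt^2}$. For symmetric $D$ and $\hat D$,
\begin{equation}\label{cov}
\operatorname{Cov}(\y^\top D\y,\y^\top\hat D\y)=\frac{2p}{(p+2)n^2}\Big(\tr D\hat D-\frac1p\tr D\,\tr\hat D\Big).
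\end{equation}
\end{lemma}

\begin{proof}
The first claim is L\'evy's concentration inequality for a Lipschitz function on the sphere. The second follows from $Eu_iu_ju_ku_l=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/(p(p+2))$.
\end{proof}

For regular $W$, put $k=\lceil\epsilon_0n\rceil$ and $J=\{j:w_j>\delta\}$. Let $P$ be the spectral projection of $\Sigma$ for $(\delta,\infty)$, and $V$ its spectral subspace for $[M,\infty)$. Then $|J|$ and $\operatorname{rank}P$ exceed $\delta n$, while $\dim V$ and $\#\{j:w_j\ge M\}$ are at most $k$.

\begin{lemma}\label{geo}
Fix a regular $W$.
\begin{itemize}
\item[(i)] Let $\G$ be the event that $\|Y\|,\|K\|,\|L\|\le C$ and that, for every set $S$ with $|S|\le2k$,
\begin{align}
\|PY\bb\|&\ge\kappa\|\bb\|&&\text{if $\bb$ is supported on $S$},\label{G2}\\
\sum_{j\in J\setminus S}|\y_j^\top\ba|&\ge\kappa\sqrt n\,\|\ba\|&&\text{if }\ba\in V+\operatorname{span}\{\Sigma\y_j:j\in S\}.\label{G3}
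\end{align}
Then $\G$ fails with probability at most $Ce^{-\kappa n}$.
\item[(ii)] For each fixed $q$ and large $n$, $E_W\|K\|^q+E_W\|L\|^q\le C_q$.
\item[(iii)] If $\|Y\|\le C$, then $\tr K\ge\tr\Sigma R^2\ge\kappa n$.
\end{itemize}
The statements about $K$ and $R$ remain true after deleting a fixed set of observations, provided that at least $\delta n/3$ of those in $J$ are kept.
\end{lemma}

\begin{proof}
Write $\y_j=n^{-1/2}\varsigma_j\z_j$, where the $\z_j$ are standard Gaussian columns of a matrix $Z$ and $\varsigma_j=\sqrt p/\|\z_j\|$. The variables $\|Z\|/\sqrt n$ and $\max_j(\varsigma_j+\varsigma_j^{-1})$ have bounded moments of each fixed order. They are at most $C$ with probability $1-Ce^{-\kappa n}$.

Fix $S$. The subspace in \eqref{G3} has dimension at most $3k$ and is independent of the $\z_j$ with $j\notin S$. Also $|J\setminus S|\ge\delta n/2$. For a fixed unit vector $\ba$, Gaussian concentration gives $\sum_{j\in J\setminus S}|\z_j^\top\ba|\ge\delta n/4$ with probability at least $1-e^{-\kappa_0n}$, where $\kappa_0$ depends only on $\delta$. On $\{\|Z\|\le C\sqrt n\}$ this sum is $Cn$-Lipschitz in $\ba$. So it suffices to check a net of mesh $\delta/(8C)$. For small $\epsilon_0$, there are at most $e^{\kappa_0n/2}$ pairs of a set $S$ and a net point. A union bound proves \eqref{G3}. The same argument proves \eqref{G2}, starting from $\|PZ\bb\|\ge\sqrt{\delta n}/2$ for a fixed unit vector $\bb$.

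Next,
\[
\|K\|=\sup_{\bv\ne0}\frac{\|\Sigma^{1/2}\bv\|^2}{\|\bv\|^2+\bv^\top B_n\bv}.
\]
Split $\ba=\Sigma^{1/2}\bv$ as $\ba^{(1)}+\ba^{(2)}$ along $V\oplus V^\perp$. Let $s_1$ be the least singular value of $Y_J^\top$ on $V$. Then $\|\ba^{(2)}\|\le\sqrt M\|\bv\|$ and
\[
s_1\|\ba^{(1)}\|\le(\bv^\top B_n\bv/\delta)^{1/2}+\|Y\|\,\|\ba^{(2)}\| .
\]
Hence $\|K\|\le C(1+s_1^{-2})(1+\|Y\|^2)$. Exchanging the roles of $\Sigma$ and $W$ gives the same bound for $\|L\|$, with the least singular value $s_2$ of $PY$ on the coordinates $\{j:w_j\ge M\}$.

Up to the factors $\varsigma_j$, the numbers $\sqrt n\,s_1$ and $\sqrt n\,s_2$ are least singular values of standard Gaussian $N\times l$ matrices with $N\ge\delta n/3$ and $l\le N/2$. By \cite[Proposition 10.4]{HMT}, such a singular value is below $\sqrt N/(6t)$ with probability at most $t^{-N/2}$, for all $t\ge1$. This proves (ii) and completes (i).

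Finally, $\Sigma^{1/2}YW^{1/2}$ is a matrix of norm at most $M\|Y\|$ plus a matrix of rank at most $2k$. So all but $2k$ eigenvalues of $R^2$ are at least $\kappa$. Thus $\tr\Sigma R^2\ge\delta\tr PR^2\ge\delta\kappa(\delta n-2k)$, which is (iii). The arguments for $K$ and $R$ used only $\delta n/3$ observations from $J$.
\end{proof}

\begin{lemma}\label{rank}
For $h\in H^1[0,1]$ there is a Borel function $v\ge0$ on $\mathbb R$, with $\|v\|_2\le2\|h'\|_2$, that has the following property. Let $R$ and $R^*=R-t\br\br^\top$ be symmetric with spectra in $[0,1]$, and let $\sigma$ be the spectral measure of $R$ at $\br$. Then
\[
|\tr h(R^*)-\tr h(R)|\le\min\Big\{\|h'\|_2,\ C|t|\int v\,d\sigma\Big\},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator, with norm $C_0$ on $L^2(\mathbb R)$. Following Rubio de Francia, put
\[
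v=\sum_{l\ge0}(2C_0)^{-l}\mathcal M^l\big(|h'|1_{[0,1]}\big).
\]
Then $v\ge|h'|$ on $[0,1]$, $\|v\|_2\le2\|h'\|_2$, and $\mathcal Mv\le2C_0v$ everywhere. The last property makes $v$ an $A_1$ weight. For such a weight, the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW} states that the Hilbert transform $\mathcal H$ satisfies
\[
\int_{\{|\mathcal H\varphi|>y\}}v\le\frac Cy\int|\varphi|\,v\qquad(y>0),
\]
with $C$ depending only on $C_0$. Apply this to the Poisson regularizations $\varphi$ of $\sigma$. They satisfy $\int\varphi v\le\int\mathcal Mv\,d\sigma\le2C_0\int v\,d\sigma$. Put $m_\sigma(x)=\br^\top(R-x)^{-1}\br$. Fatou's lemma gives
\begin{equation}\label{weak}
\int_{\{|m_\sigma|>y\}}v\le\frac Cy\int v\,d\sigma .
\end{equation}
By interlacing, the eigenvalue counting functions of $R$ and $R^*$ differ by at most one. At a point $x$ outside both spectra, they differ only if
\[
\frac{\det(R^*-x)}{\det(R-x)}=1-t\,m_\sigma(x)<0 .
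\]
Integration by parts therefore bounds $|\tr h(R^*)-\tr h(R)|$ by the integral of $|h'|$ over the set $[0,1]\cap\{|m_\sigma|>1/|t|\}$. This integral is at most $\|h'\|_2$, and \eqref{weak} gives the other bound.
\end{proof}

\end{document}
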